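# Exact tail asymptotics for the local time of additive stable processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** X. Chen determined the logarithmic asymptotics of the upper tail of the local time of an additive stable process. Under the same hypotheses, we obtain an asymptotic equivalent for the tail probability itself. For two isotropic processes we also identify the power and the constant in the prefactor. This includes the intersection local time of two Brownian motions in dimensions 1, 2 and 3.

## 1. Results

Let $X_1,\dots,X_p$ be independent symmetric $\alpha$-stable processes in $\mathbb R^d$, with $0<\alpha\le2$ and $\mathbb Ee^{i\lambda\cdot X_j(t)}=e^{-t\psi(\lambda)}$. Here $\psi$ is continuous, even, $\alpha$-homogeneous and positive away from $0$. Assume $d<\alpha p$. Then $X_1(s_1)+\dots+X_p(s_p)$ has a local time $\eta^x([0,T]^p)$ that is continuous in $x$ [8]. Put
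$$\eta=\eta^0([0,1]^p).$$
For $p=1$ this variable has an explicit Mittag-Leffler law, so we assume $p\ge2$. For $p=2$ it has the law of the mutual intersection local time of $X_1$ and $X_2$.

**Known results.** Chen [1, Theorem 1.1] proved
$$\mathbb P(\eta\ge t)=\exp\{-\kappa t^{\alpha/d}+o(t^{\alpha/d})\},\qquad \kappa=(2\pi)^\alpha\frac d\alpha\Big(1-\frac d{\alpha p}\Big)^{\frac{\alpha p-d}d}\rho^{-\alpha/d},\tag{1.1}$$
where
$$\rho=\sup_{\|f\|_2=1}\int\Big[\int\frac{f(\lambda+\xi)f(\xi)\,d\xi}{\sqrt{1+\psi(\lambda+\xi)}\sqrt{1+\psi(\xi)}}\Big]^pd\lambda .$$
For $p=2$, see also the earlier papers [2, 3, 4]. There are extensions to additive Lévy processes and random walks [5], and to Riesz potentials [6]. Recently Park [7] proved large deviation principles and convergence for Brownian occupation measures conditioned on large intersections. All these tail estimates are logarithmic. I know of no case with $p\ge2$ in which the factor $e^{o(t^{\alpha/d})}$ in (1.1) had been determined.

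**Theorem 1.** *Let $p\ge2$ and $d<\alpha p$. There are a constant $C_*\in(0,\infty)$, a rational number $\gamma\ge\frac{(p-1)d-1}2$ and an integer $k\ge0$ such that*
$$\mathbb P(\eta\ge t)\sim C_*\,t^{\gamma\alpha/d}(\log t)^k\exp\{-\kappa t^{\alpha/d}\}\qquad(t\to\infty).$$

**Theorem 2.** *Suppose the minimizers of (1.2) below form finitely many translation orbits, each nondegenerate in the sense of Section 7. Then $\gamma=\frac{(p-1)d-1}2$, $k=0$, and $C_*$ is given by (7.1).*

*This hypothesis holds when $p=2$ and $\psi(\lambda)=c|\lambda|^\alpha$. In that case*
$$\mathbb P(\eta\ge t)\sim C_*\,t^{\alpha(d-1)/(2d)}\exp\{-\kappa t^{\alpha/d}\}.$$

For two Brownian motions in dimensions $1,2,3$, the tails are therefore asymptotic to constant multiples of
$$e^{-\kappa t^2},\qquad t^{1/2}e^{-\kappa t},\qquad t^{2/3}e^{-\kappa t^{2/3}}.$$
Since $\gamma\ge0$, Theorem 1 immediately gives two facts that (1.1) cannot decide.

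**Corollary.** *For all $p\ge2$ and $d<\alpha p$, the critical exponential moment $\mathbb E\exp(\kappa\eta^{\alpha/d})$ is infinite. Conditionally on $\eta\ge t$, the overshoot $\kappa(\eta^{\alpha/d}-t^{\alpha/d})$ converges in law to a standard exponential variable.*

I do not verify nondegeneracy for $p\ge3$ or for general anisotropic $\psi$, so $\gamma$ and $k$ are not computed in those cases. The spatial supremum of the local time is not treated.

**Method.** We pin finitely many Fourier modes of the occupation measures with a Gaussian weight. A moment estimate (Lemma 5) controls all the other modes. This leaves a finite-dimensional Laplace integral with an analytic phase.

The general scheme comes from Laplace approximations for smooth functionals [9, 10, 11]. Our functional is singular and our state space is not compact. We also use Nagaev's spectral method for local limit theorems, Lions's concentration-compactness idea, and the physicists' device of collective coordinates for translations.

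**Notation.** From now on, frequency integrals and norms are taken with respect to $(2\pi)^{-d}d\lambda$. The pairing $\langle f,\mu\rangle=\int f\,d\mu$ is bilinear, and is summed over components for $p$-tuples. Put $e_\lambda(x)=e^{i\lambda\cdot x}$ and $\hat\mu(\lambda)=\langle e_\lambda,\mu\rangle$.

Let $H$ be the Fourier multiplier $\psi$. Let $Q$ denote both the function $(1+\psi)^{-1}$ and its multiplier. For real $g\in H^{\alpha/2}$, put $\mathcal E(g)=\langle g,Hg\rangle$ and $\|g\|_*^2=\|g\|_2^2+\mathcal E(g)$.

For a probability density $m$, put $I(m)=\mathcal E(\sqrt m)$. For $p$-tuples put
$$I(m)=\sum_jI(m_j),\qquad F(m)=\int\prod_j\hat m_j,\qquad F^R(m)=\int_{|\lambda|\le R}\prod_j\hat m_j .$$
We prove the theorems with
$$\kappa=\inf\{I(m):F(m)\ge1\}.\tag{1.2}$$
Comparison with (1.1) then shows that this is Chen's constant. Let $\mathcal M$ be the set of minimizers.

The group $\Sigma=\{x\in(\mathbb R^d)^p:\sum_jx_j=0\}$ acts by componentwise translations $\tau_x$, and it preserves $F$ and $I$. Its dimension is $n_0=(p-1)d$. We give it the measure $dx=dx_1\cdots dx_{p-1}$.

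## 2. The variational problem

For $r\ge1$ with $r>d/\alpha$, the inequalities of Young and Hölder give
$$\|\widehat{fg}\|_r\le\|\hat f\|_{2r/(r+1)}\|\hat g\|_{2r/(r+1)}\le\|Q\|_r\|f\|_*\|g\|_*.\tag{2.1}$$
If $|\lambda|>R$, one of the two frequencies in the convolution exceeds $R/2$. Hence
$$\|\widehat{fg}\|_{L^p(|\lambda|>R)}\le o(1)\|f\|_*\|g\|_*\qquad(R\to\infty).\tag{2.2}$$

Put $\Theta(g)=\|\widehat{g^2}\|_p$ and $b=d/(\alpha p)$. By (2.1) and dilation, there is a finite best constant $K_0$ in
$$\Theta(g)\le K_0\,\mathcal E(g)^b\|g\|_2^{2-2b}.$$
We have $\kappa=pK_0^{-1/b}$. The inequality $\ge$ follows from $|F(g_1^2,\dots,g_p^2)|\le\prod\Theta(g_j)$ and the AM–GM inequality. For $\le$, take a near-optimal $g$ and replace $\hat g$ by $|\hat g|$. Rescale so that $\|g\|_2=\Theta(g)=1$, take every $m_j=g^2$, and use $\mathcal E(|g|)\le\mathcal E(g)$.

Set $\theta=\kappa\alpha/d$ and $\omega=(1-b)\theta$. Weighted AM–GM gives
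$$\Theta(g)\le[g]^2:=\theta^{-1}\big(\mathcal E(g)+\omega\|g\|_2^2\big).\tag{2.3}$$
For a tuple of probability densities $m=(g_j^2)$ with $g_j\ge0$, we therefore have
$$F(m)\le\prod_j\Theta(g_j)\le\prod_j[g_j]^2\le\Big(\frac1p\sum_j[g_j]^2\Big)^p=\Big(1+\frac{I(m)-\kappa}{p\theta}\Big)^p.\tag{2.4}$$

**Lemma 1.** *Suppose $\liminf F(m^n)\ge1$ and $\limsup I(m^n)\le\kappa$. Along a subsequence, some $\Sigma$-translates of $m^n$ converge in $L^1$ to an element of $\mathcal M$.*

*Proof.* Fix $j$ and write $m_j^n=g_n^2$ with $g_n\ge0$. By (2.4), $\Theta(g_n)\to1$ and $[g_n]\to1$. By (2.2) and $|\hat m^n_j|\le1$, we have $\int_{|\lambda|\le R}|\hat m_j^n|^2\ge c$ for some $R$. Hence
$$\iint e^{-|x-y|^2}g_n^2(x)g_n^2(y)\,dx\,dy\ge c'.$$
After translating by some $y_{j,n}$ and passing to a subsequence, we can thus write $g_n=g+r_n$ with $g\neq0$. Here $r_n\to0$ weakly in $H^{\alpha/2}$ and strongly in $L^2_{\rm loc}$.

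It follows that $gr_n\to0$ in $L^1$. Interpolation with (2.1) for some $r<p$ gives $\|\widehat{gr_n}\|_p\to0$. Therefore
$$1+o(1)=\|\widehat{g^2}+\widehat{r_n^2}\|_p\le\Theta(g)+\Theta(r_n)\le[g]^2+[r_n]^2=1+o(1).$$
If $\lim[r_n]>0$, uniform convexity of $L^p$ forces $\widehat{r_n^2}$ to converge to a nonzero multiple of $\widehat{g^2}$. This is impossible, because $r_n^2\to0$ as tempered distributions. So $g_n\to g$ strongly.

Do this for every $j$. Since $\liminf F(m^n)>0$, the Riemann–Lebesgue lemma shows that $\sum_jy_{j,n}$ is bounded. We may therefore adjust the last translation so that the sum is zero, and pass to a further subsequence. ∎

Write $DF(m)\delta=\langle U(m),\delta\rangle$, where
$$U(m)_j(x)=\int e^{i\lambda\cdot x}\prod_{i\ne j}\hat m_i(\lambda).$$
For bounded real $V$, let
$$\Lambda(V)=\sup_m\{\langle V,m\rangle-I(m)\},$$
the top of the $L^2$ spectrum of $V-H$.

**Lemma 2.** *Let $m=(g_j^2)\in\mathcal M$ with $g_j\geq0$, and put $U=U(m)$. Then $F(m)=1$, $\hat g_j,\hat U_j\in L^1$, and $\Lambda(\theta U_j)=\omega$. This eigenvalue is isolated and simple, with eigenfunction $g_j>0$.*

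*Proof.* All terms of (2.4) equal $1$. By Hölder's inequality and (2.3), $\langle U_j,f^2\rangle\le[f]^2$ for every real $f$, with equality at $f=g_j$. Thus $H+\omega-\theta U_j\ge0$, and this operator annihilates $g_j$:
$$\hat g_j=\theta(\omega+\psi)^{-1}(\hat U_j*\hat g_j).$$
Here $\hat U_j\in L^{p/(p-1)}$, and $(\omega+\psi)^{-1}\in L^{p_0}\cap L^\infty$ for some $p_0\in(1,p)$. If $\hat g_j\in L^r$ with $1<r\le2$, the inequalities of Young and Hölder let us increase $1/r$ by any amount up to $1/p_0-1/p$. Starting at $r=2$, we reach $r=1$. Then $\hat m_j,\hat U_j\in L^1$.

In particular $U_j\in C_0$, so the positive spectrum of $\theta U_j-H$ is discrete. The transition density satisfies $p_t(x)=t^{-d/\alpha}p_1(t^{-1/\alpha}x)>0$ for large $t$, so the resolvent kernel of $H$ is strictly positive. The Perron–Frobenius theorem gives simplicity and positivity. ∎

To $m\in\mathcal M$ we attach the real Hilbert space
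$$\mathcal K=\{\delta=(2g_jf_j)_j:\ f_j\in H^{\alpha/2},\ f_j\perp g_j\},\qquad\|\delta\|_{\mathcal K}^2=2\sum_j\langle f_j,(H+\omega-\theta U_j)f_j\rangle .$$
By the spectral gap, $\|\delta\|_{\mathcal K}^2\asymp\sum_j\|f_j\|_*^2$. By (2.1), $DF(m)$ and $D^2F(m)$ are bounded on $\mathcal K$.

## 3. Localization near the minimizers

Let $L_j=T^{-1}\int_0^T\delta_{X_j(s)}ds$ and $L=(L_1,\dots,L_p)$. We start with a version of the estimate in [1, Section 5]. Ordering the times gives
$$0\le\mathbb E\prod_{l=1}^n\hat L_j(\lambda_l)\le T^{-n}e^T\sum_{\pi}\prod_{l=1}^nQ(\lambda_{\pi(1)}+\dots+\lambda_{\pi(l)}),$$
where $\pi$ runs over permutations. For even $n$ and $R'>R$, apply Minkowski's inequality, change variables to the partial sums, and group these in pairs. This yields
$$\mathbb E(F^{R'}(L)-F^R(L))^n\le(n!\,T^{-n}e^T)^p\epsilon_R^n,\qquad\epsilon_R^2=\iint_{|\xi-\xi'|>R}Q^p(\xi)Q^p(\xi')\to0.$$

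So $F^R(L)$ converges in every $L^n(\mathbb P)$ to a limit $F(L)$. Gaussian mollifications of $T^{-p}\eta^x([0,T]^p)$ at $x=0$ are averages of the $F^R(L)$. Hence $F(L)=T^{-p}\eta^0([0,T]^p)$, and by scaling
$$\mathbb P(\eta\ge T^{d/\alpha})=\mathbb P(F(L)\ge1).\tag{3.1}$$
Taking $n=2\lfloor T/2\rfloor$ also gives, for every $\beta>0$,
$$\lim_{R\to\infty}\limsup_{T\to\infty}T^{-1}\log\mathbb P(|F(L)-F^R(L)|>\beta)=-\infty.\tag{3.2}$$

Let $\mathcal P$ be the set of probability measures on $\mathbb R^d$. The translation-invariant norm $\|\mu\|_-^2=\int|\hat\mu|^2e^{-|\lambda|^2}$ metrizes weak convergence on $\mathcal P$. On $\mathcal P^p$ we use the sum of these norms. Each $F^R$ is then Lipschitz.

**Lemma 3.** *For every $\varepsilon>0$,*
$$\limsup_{T\to\infty}T^{-1}\log\mathbb P\big(F(L)\ge1,\ \operatorname{dist}(L,\mathcal M)\ge\varepsilon\big)<-\kappa .$$

*Proof.* Let $\mathcal V_K$ be the ball of radius $K$ in the Hilbert space of real functions with $\|V\|_+^2=\int|\hat V|^2e^{|\lambda|^2}$. This space embeds in $L^2\cap C_0$.

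The function $I$ is convex. Indeed, $(u,v)\mapsto(\sqrt u-\sqrt v)^2$ is convex, and $\mathcal E(g)=\lim_{t\downarrow0}\frac1{2t}\iint(g(x)-g(y))^2p_t(x-y)\,dx\,dy$. As $\mathcal V_K$ is weakly compact, the minimax theorem gives
$$I_K(\mu):=\sup_{V\in\mathcal V_K}\{\langle V,\mu\rangle-\Lambda(V)\}=\inf_m\{I(m)+K\|\mu-m\|_-\}.\tag{3.3}$$

We claim that
$$\mathbb Ee^{TI_K(L_j)}\le e^{o(T)}.\tag{3.4}$$
For $V\in\mathcal V_K$ we have $\Lambda(V)\ge0$ and $\|e^{V-H}\|_{2\to\infty}\le C_K$. The identity $e^{t(V-H)}1=1+\int_0^te^{r(V-H)}V\,dr$ therefore gives
$$\sup_x\mathbb E_x\exp\Big\{\int_0^tV(X_j(s))ds-t\Lambda(V)\Big\}\le C_K(1+t).\tag{3.5}$$

To pass to the supremum over $V$ we use a regret bound from online convex optimization, an idea taken from [12]. Divide $[0,T]$ into $n=\lceil\sqrt T\rceil$ equal blocks, with normalized occupation measures $L^{(l)}$. The functions $f_l(V)=\langle V,L^{(l)}\rangle-\Lambda(V)$ are concave and $C$-Lipschitz. Put $V_1=0$, and let $V_{l+1}$ be the unique maximizer over $\mathcal V_K$ of $f_l(V)-\frac{\sqrt n}2\|V-V_l\|_+^2$. By strong concavity and the Lipschitz bound, every $V\in\mathcal V_K$ satisfies
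$$f_l(V)-\tfrac{\sqrt n}2\|V-V_l\|_+^2+\tfrac{\sqrt n}2\|V-V_{l+1}\|_+^2\le f_l(V_l)+\frac{C^2}{2\sqrt n}.$$
Summing over $l$ gives
$$TI_K(L_j)\le\frac Tn\sum_lf_l(V_l)+O(T/\sqrt n).$$
Each $V_l$ is a continuous function of the earlier blocks. So the Markov property and (3.5) prove (3.4).

By Lemma 1, there is $\beta\in(0,1)$ such that $F(m)\ge1-3\beta$ and $I(m)\le\kappa+2\beta$ together imply $\operatorname{dist}(m,\mathcal M)<\varepsilon/2$. Choose $R$ so that $|F-F^R|\le\beta$ on $\{I\le\kappa+2\beta\}$, and so that the limsup in (3.2) is below $-\kappa-1$.

Outside an event of probability $e^{-(\kappa+\beta)T+o(T)}$, we have both $|F(L)-F^R(L)|\le\beta$ and $\sum_jI_K(L_j)\le\kappa+\beta$. By (3.3), $L$ is then within $(\kappa+2\beta)/K$ of some $m$ with $I(m)\le\kappa+2\beta$. For large $K$, the inequality $F(L)\ge1$ now implies $F(m)\ge1-3\beta$, and hence $\operatorname{dist}(L,\mathcal M)<\varepsilon$. ∎

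## 4. Estimates for one tilted process

Let $\mathcal B$ be the Banach algebra of Fourier transforms of finite complex measures, with the total variation norm $\|\cdot\|\ge\|\cdot\|_\infty$. Let $\mathcal A=\{f:\hat f\in L^1\}$ and $\mathcal W=\mathcal B\cap L^1$, the latter with norm $\|f\|+\|f\|_1$. Then $\mathcal W$ is an ideal of $\mathcal B$ and is dense in $\mathcal A$. On both $\mathcal B$ and $\mathcal W$, $e^{-tH}$ is a strongly continuous contraction semigroup.

Fix $m^0\in\mathcal M$ and put $U^0=U(m^0)$, $V^0=\theta U^0$. In this section we consider one component and drop the index $j$. Put $a=2+2d/\alpha$.

**Lemma 4.** *On a ball $\mathcal O\subset\mathcal B$ about $V^0$, the function $\Lambda$ extends holomorphically. There is a bounded holomorphic map $V\mapsto g_V\in\mathcal W$ with $(V-H)g_V=\Lambda(V)g_V$ and $\int g_V^2=1$, and $g_V>0$ for real $V$. Put*
$$m_V=g_V^2,\qquad S_t=e^{t(V-H-\Lambda(V))},\qquad\Pi f=g_V\langle g_V,f\rangle,\qquad S_t^\perp=S_t-\Pi .$$

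*(a) Uniformly on $\mathcal O$, we have $\|S_t^\perp\|\le Ce^{-ct}$ and $\|\Pi f\|+\int_0^\infty\|S_t^\perp f\|dt\le C\|Qf\|$.*

*(b) $D\Lambda(V)W=\langle W,m_V\rangle$, and $\Gamma_V:=Dm_V:\mathcal B\to\mathcal W$ is compact.*

*(c) If $V\in\mathcal O$ and $U\in\mathcal A\setminus\{0\}$ are real, then $\|e^{t(V+iU-H-\Lambda(V))}\|$ decays exponentially. The decay is uniform under small perturbations of the potential in $\mathcal B$.*

*(d) There is a function $\bar g$ with $\int\bar g^{\,1-1/a}<\infty$ such that $g_V\le\bar g$ for all real $V\in\mathcal O$.*

*Proof.* For $v\in\mathcal A$, the map $f\mapsto Q(vf)$ is compact on $\mathcal B$. Indeed, $\xi\mapsto Q\cdot\hat v(\cdot-\xi)\in L^1$ is continuous and vanishes at infinity, so the closed absolutely convex hull of its range is compact. The same argument applies to $f\mapsto e^{-tH}(vf)$ for $t>0$.

Suppose $V=V_1+V_2$ with $V_1\in\mathcal W$ and $\|V_2\|\le\omega/4$. By the Dyson series, $e^{t(V-H)}-e^{t(V_2-H)}$ is compact. So $e^{t(V-H-\omega/2)}$ is quasi-compact. By [13, Section V.3], the spectrum of $V-H$ in $\{\operatorname{Re}z\ge\omega/2\}$ consists of finitely many eigenvalues of finite algebraic multiplicity. On the complementary spectral subspace, $e^{t(V-H)}$ is $O(e^{\omega t/2})$. An eigenfunction for such a $z$ satisfies
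$$f=(z+H-V_2)^{-1}(V_1f).\tag{4.1}$$
The Neumann series for this inverse converges on $\mathcal W$, so $f\in\mathcal W\subset L^2$.

Take the radius of $\mathcal O$ below $\omega/8$. Take it also small enough that, for real $V\in\mathcal O$, $\Lambda(V)$ remains an isolated simple $L^2$ eigenvalue. Its eigenfunction is positive, as in Lemma 2. The previous paragraph applies to $V+iU$ for every real $U\in\mathcal A$.

Pair the eigenvalue equation for $V+iU$ with $\bar f$. This gives $\operatorname{Re}z\le\Lambda(V)$, with equality only if $f$ is a multiple of the ground state of $V$. In that case $U$ is constant, hence zero. This proves the decay in (c). Its stability follows because the semigroup at a fixed time is norm-continuous in the potential.

For $V=V^0$, the eigenvalue $\omega$ is thus strictly dominant and geometrically simple. It is algebraically simple too: pairing $(V^0-H-\omega)f=g_{V^0}$ with $g_{V^0}$ would give $0=1$. Apply analytic perturbation theory [14, Chapter VII] to the generator and to the time-one operator. After shrinking $\mathcal O$, this gives a holomorphic eigenvalue, a holomorphic eigenfunction in $\mathcal B$, and uniform exponential decay of $S_t$ on the complement. By (4.1) the eigenfunction is holomorphic in $\mathcal W$, so it can be normalized as stated. Since $\langle g_V,S_tf\rangle=\langle g_V,f\rangle$, the spectral projection is $\Pi$.

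The multipliers $e^{-t\psi}$ are positive, so $\int_0^\infty e^{-t}\|e^{-tH}f\|dt=\|Qf\|$. Duhamel's formula then gives
$$\|S_1f\|\le C\int_0^1\|S_tf\|dt\le C'\|Qf\|.$$
Together with $\Pi=\Pi S_1$ and $S^\perp_{t+1}=S_t^\perp S_1$, this proves (a).

Differentiating the eigenvalue equation in the direction $W$ gives the formula for $D\Lambda$, and
$$(H+\Lambda(V)-V)\dot g=(W-\langle W,m_V\rangle)g_V,\qquad\langle g_V,\dot g\rangle=0.\tag{4.2}$$
Hence $\Gamma_VW=2g_V\int_0^\infty S_t^\perp(Wg_V)dt$. So $\|\Gamma_VW\|_{\mathcal W}\le C\|Q(g_VW)\|$, which proves (b).

For real $V$, we have $V-\Lambda(V)\le-\omega/2$ outside a fixed ball $B_0$. Therefore
$$g_V\le\bar g:=C(\omega/2+H)^{-1}1_{B_0}.$$
This function satisfies $\int(1+|x|)^{\alpha/2}\bar g<\infty$. As $(a-1)\alpha/2>d$, Hölder's inequality gives (d). ∎

By (4.2), $\langle U^0,\Gamma_{V^0}U^0\rangle>0$, because $U^0$ is not constant. Call a real pair $(V,U)\in\mathcal B\times\mathcal A$ *admissible* if it lies in a fixed, sufficiently small open neighbourhood of $(V^0,U^0)$. By Taylor's formula, there are $s_0,c>0$ such that all admissible pairs satisfy
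$$\zeta(s):=\Lambda(V+isU)-\Lambda(V)-is\langle U,m_V\rangle,\qquad\operatorname{Re}\zeta(s)\le-2cs^2\quad(|s|\le s_0).\tag{4.3}$$
Write
$$m=m_V,\qquad\delta=L-m,\qquad\ell=T\langle U,\delta\rangle,\qquad\mathbf E^x[\,\cdot\,]=\mathbb E_x\big[e^{T\langle V,L\rangle-T\Lambda(V)}\,\cdot\,\big],\tag{4.4}$$
and $g_s=g_{V+isU}$.

We consider two kinds of families $(W_\lambda)_{\lambda\in\Omega}$ in $\mathcal B$. The first is $W_\lambda=e_\lambda$ on a set of frequencies $\Omega$. The second is a single function of norm at most $2$, with $\Omega$ a point of mass one. Put $\widetilde W_\lambda=W_\lambda-\langle W_\lambda,m\rangle$. In both cases
$$\big\|\,\|Q(\widetilde W_\lambda f)\|\,\big\|_{L^p(\Omega)}\le C\|f\|\qquad(f\in\mathcal B).\tag{4.5}$$
For the first kind this is Young's inequality, since $Q,\hat m\in L^p$. For $0<\varepsilon\le1$, call the family *$\varepsilon$-small* if, for all $|s|\le s_0$,
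$$\big\|\,\|Q(\widetilde W_\lambda g_s)\|\,\big\|_{L^p(\Omega)}\le\varepsilon,\qquad\|\langle\widetilde W_\lambda,g_s^2\rangle\|_{L^p(\Omega)}\le\varepsilon|s|.\tag{4.6}$$

**Lemma 5.** *For an $\varepsilon$-small family, $|s|\le s_0$, integers $0\le n\le T$ and all $x$,*
$$\Big\|\mathbf E^x\Big[e^{is\ell}\prod_{l=1}^n\langle W_{\lambda_l},\delta\rangle\Big]\Big\|_{L^p(\Omega^n)}\le C^{n+1}e^{-cTs^2}\Big(\sqrt{\frac{\varepsilon n}T}+\frac nT\Big)^n .$$
*The constants do not depend on the admissible pair, the family or $\varepsilon$.*

*Proof.* The case $n=0$ follows from (4.3). Let $n\ge1$ and $z=n/T$. Let $S_t$ and $\Pi$ correspond to the potential $V+isU$. By the Feynman–Kac formula, the expectation is $T^{-n}e^{T\zeta(s)}$ times the sum, over the $n!$ orderings of the $\lambda_l$, of
$$\int_{t_0+\dots+t_n=T}\big(S_{t_n}\widetilde W_{\lambda_n}\cdots S_{t_1}\widetilde W_{\lambda_1}S_{t_0}1\big)(x)\,dt_1\cdots dt_n .$$
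Replace each $S_t$ by $\Pi$ or $S^\perp_t$. This gives $2^{n+1}$ words. In each word we bound the integrand by its $\mathcal B$-norm.

Consider a word containing $\Pi$. Use the constraint to eliminate the time of its rightmost $\Pi$, on which the integrand does not depend. The times of the other $\Pi$'s sum to at most $T$. So we may give each of them the weight $e^{-zt}$, at total cost $e^{zT}=e^n$. Now integrate all remaining times over $(0,\infty)$.

By Minkowski's inequality we can estimate the steps one at a time from the left, each in its own variables $t_l,\lambda_l$. If the letter to the right of a step is $\Pi$, the input of that step is a multiple of $g_s$. Lemma 4(a), (4.5) and (4.6) give the following costs.

| Letter | Letter to its right is $\Pi$ | Letter to its right is $S^\perp$ |
|---|---|---|
| $\Pi$ | $C\varepsilon\lvert s\rvert/z$ | $C/z$ |
| $S^\perp$ | $C\varepsilon$ | $C$ |

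The rightmost $\Pi$ has no time integral, so it costs only $C$, as does each letter to its right. Every step of cost $C/z$ closes a run of $S^\perp$'s that was opened by a step of cost $C\varepsilon$. Pairing these two steps bounds the word by
$$C^{n+1}\big(1+\sqrt{\varepsilon/z}+\varepsilon|s|/z\big)^n .$$

For the word with no $\Pi$, write
$$S_{t_0}^\perp1=-\int_{t_0}^\infty S_r^\perp\big(V+isU-\Lambda(V+isU)\big)dr.$$
After taking norms, extend all integrals to $(0,\infty)$. The word is then bounded by $C^{n+1}$.

Since $n!\,T^{-n}\le z^n$, the total is at most $C^{n+1}e^{-2cTs^2}(z+\sqrt{\varepsilon z}+\varepsilon|s|)^n$. To finish, use $|s|^ne^{-cTs^2}\le(Cz)^{n/2}$. ∎

## 5. Fluctuations of $F$

We return to $p$-tuples, with each $(V_j,U_j)$ admissible and $x\in\Sigma$. We use (4.4) with $\Lambda(V)=\sum_j\Lambda(V_j)$, and let $\Gamma_V$ act componentwise.

Fix a positive integrable function $\varphi(y)=\int\check\varphi(s)e^{isy}ds$ with $\varphi(y)\ge c(1+y^2)^{-1}$, where $\check\varphi$ is continuous and supported in $[-s_0,s_0]$. The convolution of the Cauchy density with a Fejér kernel will do. Define the positive measure
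$$\nu[\,\cdot\,]=\sqrt T\,\mathbf E^x[\varphi(\ell)\,\cdot\,].$$
Let $q=T(F(L)-F(m)-DF(m)\delta)$. It is the limit in measure, as $R\to\infty$, of
$$q^R=T\sum_{\substack{J\subset\{1,\dots,p\}\\|J|\ge2}}\int_{|\lambda|\le R}\prod_{j\in J}\hat\delta_j\prod_{j\notin J}\hat m_j .$$
Let $\lambda_h$ be the point of $h\mathbb Z^d$ nearest to $\lambda$, and put
$$\Delta=T\sum_j\int_{|\lambda|\le R}|\hat\delta_j(\lambda)-\hat\delta_j(\lambda_h)|^2,\qquad Y=|q-q^R|+2\cdot3^p\Delta .$$
Since $|\hat\delta_j|\le2$ and $|\hat m_j|\le1$,
$$|q|\le Y+2\cdot3^p\,T\sum_j\int_{|\lambda|\le R}|\hat\delta_j(\lambda_h)|^2.\tag{5.1}$$

**Lemma 6.** *The following hold uniformly in $x\in\Sigma$.*

*(a) We have $\nu[1]\le C$. For $W\in\mathcal B^p$ and even $2\le n\le T$, we have $\|\langle W,\delta\rangle\|_{L^n(\nu)}\le C\|W\|\sqrt{n/T}$.*

*(b) Fix an admissible pair and $\varepsilon>0$. For all large $R$, and then all small $h$, there are $c_*>0$ and a neighbourhood of the pair on which*
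$$\|Y\|_{L^n(\nu)}\le\varepsilon n\qquad\text{for even }2\le n\le c_*T.$$

*Proof.* Insert the Fourier representation of $\varphi$. Then use independence, Lemma 5 and $\sqrt T\int e^{-cTs^2}ds\le C$. This gives $\nu[1]\le C$. For a single real $\varepsilon'$-small function $W$, it gives
$$\|\langle W,\delta_j\rangle\|_{L^n(\nu)}\le C\big(\sqrt{\varepsilon'n/T}+n/T\big).\tag{5.2}$$
Every $W$ of sufficiently small norm is $1$-small, so (a) follows.

For (b), consider the seminorms on $\mathcal W$ given by
$$f\mapsto\big\|\,\|Q(W_\lambda f)\|+|\langle W_\lambda,f\rangle|\,\big\|_{L^p(\Omega)} .$$
They are uniformly bounded. For the family $(e_\lambda)_{|\lambda|>R}$, they tend to zero for each $f$ as $R\to\infty$. For the real or imaginary part of $e_\lambda-e_{\lambda_h}$, they tend to zero for each $f$ as $h\to0$, uniformly in $\lambda$. This is because translation of $\hat f$ is continuous in $L^1\cap C_0$. Both convergences are therefore uniform on compact subsets of $\mathcal W$.

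The functions $g_s$, $m$ and $(g_s^2-m)/s$ depend continuously in $\mathcal W$ on $(V,U,s)$, including at $s=0$. Also $\langle\widetilde W_\lambda,g_s^2\rangle=\langle W_\lambda,g_s^2-m\rangle$. So these families can be made $\varepsilon'$-small near the given pair, for any $\varepsilon'>0$.

Each term of $q^{R'}-q^R$ is $T$ times a real integral over $\Omega=\{R<|\lambda|\le R'\}$. Expand its $n$th power and insert the representation of $\varphi$. The expectation factorizes over $j$. Apply Hölder's inequality on $\Omega^n$ with $p$ exponents equal to $p$. Lemma 5 bounds the factors with $j\in J$, and each other factor is at most $C^{n+1}$. Since $|J|\ge2$, Fatou's lemma as $R'\to\infty$ gives
$$\|q-q^R\|_{L^n(\nu)}\le CT\big(\sqrt{\varepsilon'n/T}+n/T\big)^2\le 2Cn(\varepsilon'+n/T),$$
with $C$ independent of $R$ and $\varepsilon'$.

Next fix $R$. By (5.2) and Minkowski's inequality, $\|\Delta\|_{L^n(\nu)}\le CR^dn(\varepsilon''+n/T)$ for $2n\le T$, where $\varepsilon''$ is as small as we wish once $h$ is small. Choose $\varepsilon',R,\varepsilon'',h,c_*$ in this order. ∎

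For an admissible pair put
$$\sigma^2=\langle U,\Gamma_VU\rangle,\qquad w_x=\prod_j\Big(g_{V_j}(x_j)\int g_{V_j}\Big).$$
Let $Z(W)$, for real $W\in\mathcal B^p$, be the centred Gaussian process that is linear in $W$ and has variance
$$\langle W,\Gamma_VW\rangle-\sigma^{-2}\langle W,\Gamma_VU\rangle^2.$$

**Lemma 7.** *Fix $x$. Let $T\to\infty$, and let the admissible pair vary with $T$ and converge to an admissible $(V,U)$. For real $W_1,\dots,W_r\in\mathcal B^p$, the image of $\nu$ under $(\ell,q,(\sqrt T\langle W_i,\delta\rangle)_i)$ converges weakly to*
$$\frac{w_x}{\sqrt{2\pi}\,\sigma}\varphi(y)\,dy\ \otimes\ \operatorname{Law}\big(q_\infty,(Z(W_i))_i\big).$$
*Here $q_\infty$ is an $L^2$ limit of quadratic forms in $Z$, and depends only on $(V,U)$. Moreover $\nu[\|\delta\|_-^2]\to0$.*

*Proof.* The last claim follows from Lemma 6(a). For the main claim, first omit $q$. For $v\in\mathbb R$,
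$$\nu\big[e^{iv\ell+i\sqrt T\langle W,\delta\rangle}\big]=\sqrt T\int\check\varphi(s-v)\,\mathbf E^x\big[e^{is\ell+i\sqrt T\langle W,\delta\rangle}\big]ds .$$
By Lemma 4(c) and compactness, the part $|s|\ge s_0/2$ is exponentially small. On the rest, substitute $s=s'/\sqrt T$. Lemma 4(a) and Taylor's formula for $\Lambda$ show that the expectation tends to
$$w_x\exp\{-\tfrac12\langle s'U+W,\Gamma_V(s'U+W)\rangle\}.$$
They also bound it by $Ce^{-cs'^2+C|s'|}$. So the limit of the integral is $\check\varphi(-v)w_x\sqrt{2\pi}\,\sigma^{-1}\mathbb Ee^{iZ(W)}$. Lévy's continuity theorem gives the claim without $q$.

Now define the finite-rank quadratic form
$$D^{R,h}(\delta)=\sum_{i\ne j}\int_{|\lambda|\le R}\hat\delta_i(\lambda_h)\hat\delta_j(\lambda_h)\prod_{l\ne i,j}\hat m_l(\lambda).\tag{5.3}$$
The convergence just proved holds jointly with $\frac T2D^{R,h}(\delta)$, whose limit is the corresponding form $\frac12D^{R,h}(Z)$.

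By Lemma 6(a), the terms of $q^R$ with $|J|\ge3$ are $O(T^{-1/2})$ in $L^2(\nu)$. By Cauchy–Schwarz, the terms with $|J|=2$ differ from $\frac T2D^{R,h}(\delta)$ by at most $C_R\|\Delta\|_{L^2(\nu)}^{1/2}$ in $L^2(\nu)$. The estimates in the proof of Lemma 6 therefore give
$$\lim_{R\to\infty}\limsup_{h\to0}\limsup_{T\to\infty}\big\|q-\tfrac T2D^{R,h}(\delta)\big\|_{L^2(\nu)}=0 .$$
By Fatou's lemma for weak convergence, the variables $\frac12D^{R,h}(Z)$ are Cauchy in $L^2$ when $R\to\infty$ and $h\to0$ sufficiently fast. Call their limit $q_\infty$. The lemma follows by approximation. ∎

## 6. Proof of Theorem 1

For $\chi\ge0$ on $\mathcal P^p$, define
$$J_T(\chi)=\int_\Sigma\mathbb E_x[\chi(L);F(L)\ge1]\,dx=\mathbb E\Big[\int_\Sigma\chi(\tau_xL)dx;\ F(L)\ge1\Big].$$
Steps 1–4 concern a fixed minimizer $m^0=(g_j^2)$. Step 5 patches the local results together.

### Step 1. Choice of the pinned modes

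Apply Lemma 6(b) at $(V^0,U^0)$ with $\varepsilon=1/(12a\theta)$. Let $P\mu\in\mathbb R^N$ list the real and imaginary parts of the finitely many numbers $\hat\mu_j(\lambda_h)$, $|\lambda|\le R$, weighted so that
$$|P\mu|^2=8\cdot3^p\,\theta\sum_j\int_{|\lambda|\le R}|\hat\mu_j(\lambda_h)|^2 .$$
Define $P^*v\in\mathcal B^p$ by $\langle P^*v,\mu\rangle=v\cdot P\mu$.

Taking $R$ large and then $h$ small, we can also arrange that
$$\|\delta\|_{\mathcal K}^2-\theta D^2F(m^0)(\delta,\delta)+|P\delta|^2\ge\tfrac12\|\delta\|_{\mathcal K}^2\qquad(\delta\in\mathcal K).\tag{6.1}$$
Indeed, by (2.2) the frequencies $|\lambda|>R$ contribute $o(1)\|\delta\|_{\mathcal K}^2$ to $D^2F$. The others contribute at most $(p-1)\sum_j\int_{|\lambda|\le R}|\hat\delta_j|^2$. In this integral we may replace $\lambda$ by $\lambda_h$, at the cost of a factor $2$ and an arbitrarily small multiple of $\|\delta\|^2_{\mathcal K}$, because
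$$|\hat\delta_j(\lambda)-\hat\delta_j(\lambda_h)|\le2\|(e_\lambda-e_{\lambda_h})g_j\|_2\|f_j\|_2 .$$

Finally, for small $h$, no $\hat m_j^0$ vanishes at the grid points adjacent to $0$. Hence $x\mapsto P\tau_xm^0$ is an immersion on $\Sigma$.

### Step 2. An analytic family of tilts

For $u$ near $u_0=Pm^0$, consider the following system in the real unknowns $(V,\vartheta)\in\mathcal B^p\times\mathbb R$:
$$V=\vartheta U(m_V)-P^*(Pm_V-u),\qquad F(m_V)=1.\tag{6.2}$$
It is analytic, since $U:\mathcal W^p\to\mathcal A^p$ and $F$ are continuous polynomials. At $u=u_0$ it is solved by $(V^0,\theta)$. By Lemma 4(b), its linearization there is the identity plus a compact operator.

Write $\Gamma=\Gamma_{V^0}$. By (4.2), for real $W$ we have $\Gamma W\in\mathcal K$ and
$$(\Gamma W,\delta)_{\mathcal K}=\langle W,\delta\rangle\qquad(\delta\in\mathcal K).\tag{6.3}$$
Let $(\dot V,\dot\vartheta)$ lie in the kernel of the linearization, and put $\delta=\Gamma\dot V$. The second equation gives $\langle U^0,\delta\rangle=0$. Pairing the first equation with $\delta$ shows that the left side of (6.1) vanishes. So $\delta=0$ and $\dot V=\dot\vartheta U^0$. Then $\dot\vartheta=0$, since $\Gamma U^0\neq0$.

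The implicit function theorem now gives a locally unique analytic solution $(V_u,\theta_u)$. Put $m_u=m_{V_u}$, $U_u=U(m_u)$ and
$$\Phi(u)=I(m_u)+\tfrac12|Pm_u-u|^2 .$$
This function is analytic, because $I(m_u)=\langle V_u,m_u\rangle-\Lambda(V_u)$. It satisfies $\Phi\ge\kappa$, because $F(m_u)=1$. By local uniqueness, for small $x\in\Sigma$,
$$m_u=\tau_xm^0\quad\text{and}\quad\Phi(u)=\kappa\qquad\text{at }u=P\tau_xm^0.\tag{6.4}$$

Choose an open neighbourhood $\mathcal N$ of $m^0$ in $\mathcal P^p$, and then a small closed ball $B=\bar B(u_0,r)$. We require the following for all $u\in B$ and $\mu\in\mathcal N$:

- The conclusion of Lemma 6(b) holds for $(V_u,U_u)$.
- $\theta/2\le\theta_u\le2\theta$ and $m_u\in\mathcal N$.
- $|\langle U_u,\mu-m_u\rangle|\le\varepsilon c_*/2$.
- $\langle g_{V_{u,j}},\mu_j\rangle\ge c>0$ for every $j$.

The last condition gives
$$1_{\mathcal N}(\mu)\le C\prod_{j<p}\langle g_{V_{u,j}},\mu_j\rangle,\qquad\text{and hence}\qquad\sup_{\mu\in\mathcal P^p}\int_\Sigma1_{\mathcal N}(\tau_x\mu)dx<\infty.\tag{6.5}$$

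### Step 3. Uniform integrability

Use the notation of Section 5 with $(V,U)=(V_u,U_u)$. Then $T(F(L)-1)=\ell+q$. Expanding the square and using (6.2) gives the exact identity
$$\mathbb E_x\big[\chi(L)e^{-T|PL-u|^2/2};F(L)\ge1\big]=e^{-T\Phi(u)}\,T^{-1/2}\,\nu[\chi(L)G],\tag{6.6}$$
where
$$G=\varphi(\ell)^{-1}\,1_{\{\ell+q\ge0\}}\exp\{-\theta_u\ell-\tfrac T2|P\delta|^2\}.$$

Put $\widetilde Y=\min(Y,\varepsilon c_*T)$. We claim that
$$G\le C(1+q^2)e^{2\theta\widetilde Y}\qquad\text{on }\{L\in\mathcal N\}.\tag{6.7}$$
Suppose first that $Y\le\varepsilon c_*T$. By (5.1), $\theta_uq-\frac T2|P\delta|^2\le\theta_uY$. So the exponent in $G$ is at most $-\theta_u(\ell+q)+2\theta\widetilde Y$. The claim then follows from $1+\ell^2\le2(1+(\ell+q)^2)(1+q^2)$. If instead $Y>\varepsilon c_*T$, then $|\ell|\le\widetilde Y/2$ and $G\le Ce^{4\theta|\ell|}$. This proves (6.7).

By Lemma 6(b) and the truncation, $\nu[\widetilde Y^n]\le C(\varepsilon n)^n$ for all even $n$. Since $4a\theta\varepsilon e<1$, the power series of $\cosh$ gives $\nu[e^{4a\theta\widetilde Y}]\le C$. Each fixed moment of $q$ is bounded for large $T$, by (5.1) and Lemma 6. Cauchy–Schwarz therefore gives
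$$\nu[1_{\mathcal N}(L)G^a]\le C,\tag{6.8}$$
uniformly in $x\in\Sigma$, $u\in B$ and large $T$.

We also need domination in $x$. For one component, positivity of $S_t$ and $S_tg_V=g_V$ give
$$\mathbf E^{x}[\langle g_V,L\rangle]=\frac1T\int_0^TS_t(g_VS_{T-t}1)(x)\,dt\le Cg_V(x).$$
Insert (6.5) and the Fourier representation of $\varphi$ into $\nu[1_{\mathcal N}(L)]$. Use the last bound for $j<p$, and Lemma 5 with $n=0$ for $j=p$. This gives $\nu[1_{\mathcal N}(L)]\le C\prod_{j<p}\bar g_j(x_j)$. By Hölder's inequality and (6.8),
$$\nu[1_{\mathcal N}(L)G]\le C\prod_{j<p}\bar g_j(x_j)^{1-1/a}.\tag{6.9}$$
The right side is integrable over $\Sigma$, by Lemma 4(d).

### Step 4. The local asymptotics

Let $\chi\ge0$ be bounded, continuous on $\mathcal N$, and zero outside $\mathcal N$. Let $u_T\to u$ in $B$. We apply Lemma 7. The indicator in $G$ is continuous almost everywhere for the limit measure. The bounds (6.8) and (6.9) justify passing to the limit and then integrating in $x$. Integrating out $y$, we obtain
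$$\int_\Sigma\nu[\chi(L)G]\,dx\to\chi(m_u)A(u),\qquad A(u)=\frac{\int_\Sigma w_x\,dx}{\sqrt{2\pi}\,\sigma\theta_u}\,\mathbb Ee^{\theta_uq_\infty-|PZ|^2/2}\in(0,\infty).\tag{6.10}$$
Here $PZ$ is defined by $v\cdot PZ=Z(P^*v)$. Since (6.10) holds along every sequence $u_T\to u$, the convergence is uniform on $B$ and $A$ is continuous. Define
$$\mathcal I_T(\phi)=(2\pi)^{-N/2}T^{(N-1)/2}\int_B\phi(u)A(u)e^{-T\Phi(u)}du .$$

The Gaussian integral $(T/2\pi)^{N/2}\int_Be^{-T|PL-u|^2/2}du$ is at most $1$. It tends to $1$ uniformly for $L$ in
$$\mathcal N'=\{\mu\in\mathcal N:|P\mu-u_0|<r/2\}.$$
Integrate (6.6) over $B$. For $\chi$ vanishing outside $\mathcal N'$, we get
$$J_T(\chi)=\mathcal I_T\big(u\mapsto\chi(m_u)\big)+o(\mathcal I_T(1)).\tag{6.11}$$
Taking $\chi=1_{\mathcal N}$ instead, and using (6.5), we get
$$\mathbb P(F(L)\ge1)\ge cJ_T(1_{\mathcal N})\ge c'\mathcal I_T(1)\qquad\text{for large }T.\tag{6.12}$$

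We now use a standard consequence of resolution of singularities [15].

> Let $\Phi$ be real analytic near a closed ball $B\subset\mathbb R^N$, with $\min_B\Phi=\kappa$. There are a rational $\lambda\ge0$ and an integer $k\ge0$ such that, for every smooth $\phi>0$, the quantity $T^\lambda(\log T)^{-k}\int_B\phi\, e^{-T(\Phi-\kappa)}du$ has a finite positive limit.

By linearity and uniform approximation, the limit exists for every continuous $\phi$, and it is positive if $\phi>0$. Hence
$$\mathcal I_T(1)\sim cT^{\gamma}(\log T)^ke^{-\kappa T}$$
with $c>0$ and $\gamma$ rational. Also, in (6.11), the ratio $J_T(\chi)/\mathcal I_T(1)$ converges.

By (6.4), $\Phi$ attains its minimum on an $n_0$-dimensional manifold through $u_0$. Within distance $T^{-1/2}$ of this manifold, $\Phi-\kappa=O(1/T)$. This tube has volume of order $T^{-(N-n_0)/2}$. Therefore $\gamma\ge(n_0-1)/2$.

### Step 5. Patching

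For each $m^0\in\mathcal M$, choose a bounded Lipschitz function $\chi'\ge0$ that is positive at $m^0$ and vanishes outside the corresponding $\mathcal N'$. By Lemma 1, $\mathcal M/\Sigma$ is compact. So we can select finitely many of these functions, $\chi_i'$, such that every orbit in $\mathcal M$ meets some set $\{\chi_i'>0\}$.

The function $\Xi(\mu)=\sum_i\int_\Sigma\chi'_i(\tau_x\mu)dx$ is $\Sigma$-invariant, and it is Lipschitz by (6.5). It is therefore at least some $c>0$ on a uniform neighbourhood of $\mathcal M$. Put $\chi_i=\chi_i'/\max(\Xi,c)$. Then
$$\sum_i\int_\Sigma\chi_i(\tau_x\mu)\,dx\le1,\quad\text{with equality on that neighbourhood}.\tag{6.13}$$
By Lemma 3,
$$\mathbb P(F(L)\ge1)=\sum_iJ_T(\chi_i)+O(e^{-(\kappa+c')T}).\tag{6.14}$$

Let $(\gamma,k)$ be the lexicographically largest of the finitely many pairs given by Step 4. Then $\mathbb P(F(L)\ge1)\,T^{-\gamma}(\log T)^{-k}e^{\kappa T}$ has a finite limit. By (6.12), the limit is positive. Taking $T=t^{\alpha/d}$ in (3.1) proves Theorem 1. ∎

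## 7. Proof of Theorem 2

For $m=(g_j^2)\in\mathcal M$, let $\mathcal K_0$ be the kernel of $DF(m)$ in $\mathcal K$, and let $\mathbf n$ be a unit normal to it. By (6.3), $\sigma=|DF(m)\mathbf n|$. Let $\mathsf B$ be the self-adjoint operator on $\mathcal K_0$ that represents $\theta D^2F(m)$.

We show below that $\mathsf B$ is Hilbert–Schmidt, with eigenvalues $\beta_i\le1$. We also show that the $n_0$ derivatives of $\tau_xm$ at $x=0$, in the coordinates $x_1,\dots,x_{p-1}$, lie in $\ker(1-\mathsf B)$. Call $m$ **nondegenerate** if $\dim\ker(1-\mathsf B)=n_0$.

Let $\mathsf G$ be the Gram matrix of these derivatives in $\mathcal K$. Put
$$\beta_*=\theta D^2F(m)(\mathbf n,\mathbf n),\qquad w=\int_\Sigma w_x\,dx=(g_1*\dots*g_p)(0)\prod_j\int g_j .$$
The constant in Theorem 2 is
$$\boxed{\,C_*=\sum_{\text{orbits in }\mathcal M}\frac{w\sqrt{\det\mathsf G}\;e^{-(n_0+\beta_*)/2}}{(2\pi)^{(n_0+1)/2}\,\theta\sigma}\prod_{\beta_i\ne1}\big((1-\beta_i)e^{\beta_i}\big)^{-1/2}.\,}\tag{7.1}$$

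### The Gaussian limit

We work at a point $u=P\tau_xm^0$ of (6.4), with $m=\tau_xm^0$. For small $r$, continuity shows that (6.1) holds at $m$ with $\frac14$ in place of $\frac12$.

By (6.3), we can realize $Z(W)=\sum_i\xi_i\langle W,\delta^i\rangle$. Here $(\delta^i)$ is an orthonormal basis of $\mathcal K_0$, and the $\xi_i$ are independent standard Gaussian variables.

The forms (5.3) converge to $D^2F(m)$ on $\mathcal K$. Their values at $Z$ converge in $L^2$, so the forms converge in Hilbert–Schmidt norm on $\mathcal K_0$. They have trace zero on $\mathcal K$, since they only couple distinct components. Their trace on $\mathcal K_0$ is therefore $-D^{R,h}(\mathbf n)$. In an eigenbasis of $\mathsf B$, we conclude that
$$\theta q_\infty=\frac12\sum_i\beta_i(\xi_i^2-1)-\frac{\beta_*}2.\tag{7.2}$$

### The Hessian of $\Phi$

Let $P^\dagger$ be the adjoint of $P:\mathcal K_0\to\mathbb R^N$, and put $\mathsf M=1-\mathsf B+P^\dagger P\ge\frac14$.

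From (6.2) and $dI(m_u)=\langle V_u,dm_u\rangle$, we get $\nabla\Phi(u)=u-Pm_u$. Differentiating (6.2) and pairing with $\mathcal K_0$ gives $\partial_um_u=\mathsf M^{-1}P^\dagger$. Hence
$$\Phi''=1-P\mathsf M^{-1}P^\dagger .$$
Since $\Phi''\ge0$, we have $P^\dagger P\le\mathsf M$, that is, $\mathsf B\le1$. Moreover $\mathsf M^{-1}P^\dagger$ maps $\ker\Phi''$ isomorphically onto $\ker(1-\mathsf B)$, with inverse $P$. By (6.4), the translation derivatives lie in $\ker(1-\mathsf B)$.

Assume now that $m$ is nondegenerate. Then $\Phi''$ is positive definite in the directions normal to the manifold (6.4). For small $r$, this manifold is therefore the whole minimum set of $\Phi$ in $B$.

### The constant

Let $\Pi_0$ be the orthogonal projection onto $\ker(1-\mathsf B)$, and let $\mathsf j$ be the Jacobian of $P$ on that kernel. Put
$$\mathsf d=\det\big(\mathsf M^{-1}(1-\mathsf B+\Pi_0)\big).$$
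This is the determinant of a finite-rank perturbation of the identity. Sylvester's identity gives
$$\det\big(1-(1-s)P\mathsf M^{-1}P^\dagger\big)=\det\big(\mathsf M^{-1}(1-\mathsf B+sP^\dagger P)\big).$$
Divide by $s^{n_0}$ and let $s\downarrow0$, using the Schur complement on the right. We find that the product of the nonzero eigenvalues of $\Phi''$ is $\mathsf j^2\mathsf d$.

By (7.2) and Gaussian integration,
$$\mathbb Ee^{\theta q_\infty-|PZ|^2/2}=\mathsf d^{1/2}\,\mathbb Ee^{\theta q_\infty-\frac12\sum_{\beta_i=1}\xi_i^2}=\mathsf d^{1/2}e^{-(n_0+\beta_*)/2}\prod_{\beta_i\ne1}\big((1-\beta_i)e^{\beta_i}\big)^{-1/2}.$$

The volume element of the manifold (6.4) is $\mathsf j\sqrt{\det\mathsf G}\,dx$. Apply the ordinary Laplace method to (6.11) in the normal directions. The factors $\mathsf j$ and $\mathsf d$ cancel, and we obtain
$$T^{-(n_0-1)/2}e^{\kappa T}J_T(\chi)\to C(m^0)\int_\Sigma\chi(\tau_xm^0)\,dx,$$
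where $C(m^0)$ is the summand in (7.1). Here we have shrunk $\mathcal N'$ so that it meets $\mathcal M$ only in the small translates covered by (6.4). This is possible because there are finitely many orbits, and $\tau_xm$ has no weak limit point in $\mathcal P^p$ as $x\to\infty$.

Summing by means of (6.13) and (6.14) gives $\gamma=(n_0-1)/2$, $k=0$ and (7.1).

### Two isotropic processes

Let $p=2$ and $\psi=c|\lambda|^\alpha$. Then $\Theta(g)=\|g\|_4^2$ and $F(m)=\int m_1(x)m_2(-x)dx$. For a minimizer, equality in (2.4) forces $g_2(x)=g_1(-x)$. It also shows that $g=g_1$ optimizes the Gagliardo–Nirenberg inequality for $L^4$. By Lemma 2, $g$ is positive and solves
$$(H+\omega)g=\theta g^3 .$$
The condition $d<2\alpha$ says precisely that this equation is subcritical. We use the following known theorem.

> A positive Gagliardo–Nirenberg optimizer solving this equation is unique up to translation, and is radial about some point. The kernel of $L_+=H+\omega-3\theta g^2$ is spanned by $\partial_1g,\dots,\partial_dg$.

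For $\alpha=2$ this is due to Kwong and Weinstein [16]. For $\alpha<2$ it is due to Frank and Lenzmann when $d=1$, and to Frank, Lenzmann and Silvestre in general [17].

So $\mathcal M$ is the single orbit of $(g^2,g^2)$, with $g$ radial. For $\delta=(2gf_1,2gf_2)$, put $f_\pm(x)=f_1(x)\pm f_2(-x)$. Then $\delta\in\mathcal K_0$ means $f_\pm\perp g$ and $f_+\perp g^3$. A direct computation gives
$$(\delta,(1-\mathsf B)\delta)_{\mathcal K}=\langle f_+,L_+f_+\rangle+\langle f_-,(H+\omega+\theta g^2)f_-\rangle .$$
The second variation of (2.3) at $g$ shows that $L_+\ge0$ on $\{g^3\}^\perp$.

If $\delta\in\ker(1-\mathsf B)$, it follows that $f_-=0$ and $L_+f_+=c'g^3$ for some $c'$. Pair this equation with $g$. Since $L_+g=-2\theta g^3$ and $f_+\perp g^3$, we get $c'=0$. Thus $f_+\in\ker L_+$, and $\dim\ker(1-\mathsf B)=d=n_0$. The minimizer is nondegenerate, and Theorem 2 is proved. ∎

## References

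1. X. Chen, Large deviations and laws of the iterated logarithm for the local times of additive stable processes, *Ann. Probab.* 35 (2007), 602–648.
2. X. Chen and W. V. Li, Large and moderate deviations for intersection local times, *Probab. Theory Related Fields* 128 (2004).
3. X. Chen, Exponential asymptotics and law of the iterated logarithm for intersection local times of random walks, *Ann. Probab.* 32 (2004).
4. X. Chen and J. Rosen, Exponential asymptotics for intersection local times of stable processes and random walks, *Ann. Inst. H. Poincaré Probab. Statist.* 41 (2005), 901–928.
5. X. Chen, Moderate deviations and laws of the iterated logarithm for the local times of additive Lévy processes and additive random walks, *Ann. Probab.* 35 (2007); arXiv:0707.4355.
6. R. Bass, X. Chen and J. Rosen, Large deviations for Riesz potentials of additive processes, *Ann. Inst. H. Poincaré Probab. Statist.* 45 (2009).
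7. J. Park, Asymptotics of Brownian occupation measures with unusually large intersections, arXiv:2604.08127 (2026).
8. D. Khoshnevisan, Y. Xiao and Y. Zhong, Local times of additive Lévy processes, *Stochastic Process. Appl.* 104 (2003).
9. E. Bolthausen, Laplace approximations for sums of independent random vectors, I and II, *Probab. Theory Related Fields* 72 (1986) and 76 (1987).
10. E. Bolthausen, J.-D. Deuschel and Y. Tamura, Laplace approximations for large deviations of nonreversible Markov processes. The nondegenerate case, *Ann. Probab.* 23 (1995).
11. S. Kusuoka and S. Liang, Laplace approximations for diffusion processes on torus: nondegenerate case, *J. Math. Sci. Univ. Tokyo* 8 (2001), 43–70.
12. M. Zinkevich, Online convex programming and generalized infinitesimal gradient ascent, *ICML* 2003. A. Rakhlin and K. Sridharan, On equivalence of martingale tail bounds and deterministic regret inequalities, *COLT* 2017.
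13. K.-J. Engel and R. Nagel, *One-Parameter Semigroups for Linear Evolution Equations*, Springer, 2000.
14. T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed., Springer, 1976.
15. V. I. Arnold, S. M. Gusein-Zade and A. N. Varchenko, *Singularities of Differentiable Maps*, Vol. II, Birkhäuser, 1988, Chapter 7. For compact semianalytic domains: S. Lin, Ideal-theoretic strategies for asymptotic approximation of marginal likelihood integrals, *J. Algebraic Statistics* 8 (2017).
16. M. K. Kwong, Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\mathbb R^n$, *Arch. Rational Mech. Anal.* 105 (1989). M. I. Weinstein, Modulational stability of ground states of nonlinear Schrödinger equations, *SIAM J. Math. Anal.* 16 (1985).
17. R. L. Frank and E. Lenzmann, Uniqueness of non-linear ground states for fractional Laplacians in $\mathbb R$, *Acta Math.* 210 (2013). R. L. Frank, E. Lenzmann and L. Silvestre, Uniqueness of radial solutions for the fractional Laplacian, *Comm. Pure Appl. Math.* 69 (2016); arXiv:1302.2652, Proposition 3.1 and Theorems 3 and 4.
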